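\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,parskip,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{reptwo}{Theorem \ref{thm:main}}
\newtheorem*{repthree}{Theorem \ref{thm:random}}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\bigo}[1]{\mathbf{O}\left({#1}\right)}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds on the use of arbitrary oracles\\ in computations of halting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Fang and Lewis-Pye considered computable functions $h$ with $h(n)-n$ nondecreasing. They proved that Chaitin's $\Omega$ computes all c.e.\ reals with use $h$ exactly when $\sum_n 2^{n-h(n)}$ converges, and that otherwise some two c.e.\ reals are not computed with this use by a common c.e.\ real.

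We remove the monotonicity hypothesis and the restriction to c.e.\ oracles, and we obtain witnesses that do not depend on $h$. Every $\Omega$-number has a partner $\Omega$-number such that, for every right-c.e.\ $h$ for which the series diverges, no oracle at all computes both with use $h$. There is also one c.e.\ real which no Martin-L\"of random oracle computes with any such use. In both problems the least right-c.e.\ bound is therefore $n+K(n)$, up to a constant. Finally, for the oracle $\Omega$ we show that the convergence criterion holds whenever $h(n)$ can be computed from $n+\bigo{1}$ bits of $\Omega$, and that it fails if the constant is replaced by any computable nondecreasing unbounded function.
\end{abstract}

\section{Introduction}
The halting probability of a universal prefix-free machine $U$ is
\[
\Omega_U=\sum_{U(\sigma)\downarrow}2^{-|\sigma|},
\]
and reals of this form are called $\Omega$-numbers. Each of them is a \emph{c.e.\ real}, that is, the limit of a nondecreasing computable sequence of rationals. Each is also 1-random (Martin-L\"of random), and these two properties characterise the $\Omega$-numbers in $(0,1)$; see \cite{KS} and \cite[Chapter 9]{DH}.

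An $\Omega$-number computes every c.e.\ real, and one may ask how many of its bits must be read in order to produce $n$ bits of output. Barmpalias, Fang and Lewis-Pye \cite{BFL} found a convergence criterion which answers this question for computable bounds with monotone redundancy. Their lower bound comes from forcing a monotone approximation of the oracle out of the unit interval. Our aim is to show that the obstruction depends neither on the regularity of the bound nor on any approximation of the oracle, and to determine how far the criterion extends.

\subsection{The main results, in context}
We identify reals in $[0,1]$ with their binary expansions, and write $X\restr_n$ for the first $n$ bits of $X$. An integer-valued function is \emph{right-c.e.}\ if it has a computable approximation which is nonincreasing in the stage. Computable functions are right-c.e., and so is prefix-free complexity $K$.

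\begin{defi}[Use bounds]
Let $h:\Nat\to\Nat$. We say that $Y$ computes $X$ with use $h$ if some machine, with oracle $Y$ and input $n$, outputs $X\restr_n$ and queries only the first $h(n)$ bits of $Y$. We call $h$ convergent or divergent according to whether $\sum_n2^{n-h(n)}$ converges or diverges.
\end{defi}

The machine is not told the value $h(n)$; for computable $h$ this makes no difference. The main theorem of \cite{BFL} concerns computable $h$. If $h$ is convergent, then every $\Omega$-number computes every c.e.\ real with use $h$. If $h$ is divergent and $h(n)-n$ is nondecreasing, then there are two c.e.\ reals, depending on $h$, such that no \emph{c.e.\ real} computes both with use $h+\bigo{1}$. The case $h(n)=n$ is due to Yu and Ding \cite{YD}. We prove the following.

\begin{thm}[Computing c.e.\ reals]\label{thm:main}
For every $\Omega$-number $\Omega$ there is an $\Omega$-number $\Omega'$ such that the following hold for all right-c.e.\ functions $h$.
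\begin{enumerate}[(1)]
\item If $h$ is convergent, then $\Omega$ computes every c.e.\ real with use $h$.
\item If $h$ is divergent, then no real computes both $\Omega$ and $\Omega'$ with use $h+\bigo{1}$.
\end{enumerate}
\end{thm}

Clause (1) is essentially due to Barmpalias and Downey \cite{BD}, and the new part is clause (2). There the oracle is arbitrary, $h(n)-n$ need not be monotone, and one pair serves for all $h$. Moreover both members of the pair are $\Omega$-numbers, and one of them may be prescribed. Monotonicity is a real restriction: if $h(n)$ is the least power of two that is at least $n$, then $h$ is divergent, but every $h'\ge h$ with $h'(n)-n$ nondecreasing is convergent.

If $h$ is divergent then so is $\max\{h(n),n\}$. Hence clause (2) implies that neither of $\Omega,\Omega'$ computes the other with a divergent right-c.e.\ use. This answers a question of Barmpalias and Lewis-Pye \cite[Section 3.2]{BLP}, who asked whether every divergent computable bound fails for some pair of $\Omega$-numbers. They proved this for $n+\log n$, and showed that their method does not reach all bounds, even monotone ones.

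It was conjectured in \cite{BFL} that, if $h$ is computable and divergent and $h(n)-n$ is nondecreasing, then some c.e.\ real is not computed with use $h$ by any $\Omega$-number. The case of constant redundancy is a theorem of Barmpalias and Lewis \cite{BL}, and the conjecture was proved by Fang and Merkle \cite{Fang,FM}. In a different direction, Barmpalias, Lewis-Pye and Teutsch \cite{BLT} found a $\Delta^0_2$ real which no 1-random real computes with any such use. Our second result strengthens both statements.

\begin{thm}[Random oracles]\label{thm:random}
There is a c.e.\ real $\alpha$ such that, for every divergent right-c.e.\ function $h$, no 1-random real computes $\alpha$ with use $h+\bigo{1}$.
\end{thm}

As far as we know, Theorem \ref{thm:main}(2) and Theorem \ref{thm:random} are new even for $h(n)=n$. They identify a least bound, which is the same for three different coding problems.

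\begin{coro}[The optimal use]\label{cor:opt}
With $\Omega,\Omega',\alpha$ as above, the following are equivalent for every right-c.e.\ function $h$:
\begin{enumerate}[(a)]
\item $h$ is convergent;
\item $h(n)\ge n+K(n)-\bigo{1}$;
\item $\Omega$ computes every c.e.\ real with use $h$;
\item some real computes both $\Omega$ and $\Omega'$ with use $h$;
\item some 1-random real computes $\alpha$ with use $h$.
\end{enumerate}
\end{coro}

Indeed, (a) and (b) are equivalent because $K$ is a minimal information content measure \cite[Chapter 3]{DH}. Theorem \ref{thm:main}(1) gives (a)$\Rightarrow$(c), and (c) trivially implies (d) and (e). Each of (d), (e) implies (a) by the corresponding theorem.

It remains to ask whether (a) and (c) are equivalent with no hypothesis on $h$. They are not, and the point at which the equivalence fails can be expressed in terms of oracle use. Say that $\Omega$ computes a \emph{function} $h$ with use $u$ if some machine outputs $h(n)$ from the first $u(n)$ bits of $\Omega$.

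\begin{thm}[The range of the criterion]\label{thm:range}
Let $\Omega$ be an $\Omega$-number.
\begin{enumerate}[(1)]
\item Suppose that $\Omega$ computes $h$ with use $n+\bigo{1}$. Then $\Omega$ computes every c.e.\ real with use $h+\bigo{1}$ if and only if $h$ is convergent.
\item Let $d$ be computable, nondecreasing and unbounded. There is a convergent $h$, computed by $\Omega$ with use $n+d(n)$, such that some $\Omega$-number is not computed by $\Omega$ with use $h+\bigo{1}$.
\item There is a divergent $\Delta^0_2$ function $h$ such that $\Omega$ computes every c.e.\ real with use $h$.
\end{enumerate}
\end{thm}

\subsection{Methods and related work}
The arguments in \cite{YD,BFL} increase two reals alternately and measure the growth that this forces on the oracle. Our proof of Theorem \ref{thm:main}(2) starts from the same picture, but counts the measure of the oracles that a reduction has committed to incompatible outputs. Since we cannot control the approximation of $\Omega$, we define $\Omega'$ as the image of $\Omega$ under a bi-Lipschitz map, which we build by small perturbations of the identity.

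The proof of Theorem \ref{thm:random} uses the observation of \cite{BLT} that a reduction with bounded use gives a supermartingale with granular values. What we add is that such a supermartingale is bounded on some member of a small computable set of strings, so that the leftmost such member can be chosen. In Theorem \ref{thm:range}, the idea of adding a computable real to $\Omega$ and turning a reduction into a prediction comes from \cite{BLP}.

Barmpalias and Liu \cite{BLiu} recently found a real $X$ such that $K(X\restr_n\mid Y\restr_n)$ is unbounded for every 1-random $Y$. As they point out, such a real cannot be c.e. So Theorem \ref{thm:random} has no analogue for this nonuniform kind of coding.

\subsection{Preliminaries}
For a binary string $\sigma$ we write $[\sigma]=[0.\sigma,\,0.\sigma+2^{-|\sigma|})$, and $q\restr_n$ is the string $\sigma$ of length $n$ with $q\in[\sigma]$. Lebesgue measure is denoted by $\mu$. Dyadic rationals are computable, so we may assume that the c.e.\ reals to be computed are not dyadic. Finitely many values of a use bound can always be ignored, by hardwiring the corresponding outputs.

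We use the following standard facts; see \cite[Chapters 6, 7 and 9]{DH}. A \emph{Solovay test} is an effective family of rational intervals, or of effectively open sets, whose measures have a finite sum. A 1-random real lies in only finitely many members of such a test, and no partial computable martingale succeeds on it. The sum of a 1-random c.e.\ real and a c.e.\ real is 1-random \cite{Demuth}.

Fix an $\Omega$-number $\Omega$ and an increasing computable sequence of rationals $\Omega_s\to\Omega$. By Ku\v{c}era and Slaman \cite{KS}, each c.e.\ real $\alpha$ has a nondecreasing computable approximation $(\alpha_s)$ and an integer $C$ with
\begin{equation}\label{eq:solovay}
\alpha-\alpha_s\le C\cdot(\Omega-\Omega_s)\quad\text{for all }s.
\end{equation}
Let $\theta(m)$ be the first stage $s$ with $\Omega_s\in[\Omega\restr_m]$. It is computable from $\Omega\restr_m$, and
\begin{equation}\label{eq:theta}
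s\ge\theta(m)\ \Longrightarrow\ \Omega\in[\Omega_s,\Omega_s+2^{-m}].
\end{equation}

Call $h$ \emph{standard} if it is computable, nondecreasing and divergent, and $h(n)\ge n$ for all $n$. No condition is placed on the monotonicity of $h(n)-n$.

\begin{lem}[Standard bounds]\label{lem:standard}
For every divergent right-c.e.\ $h$ there is a standard $h'$ such that, whenever $Y$ computes $X$ with use $h$, it also does so with use $h'$.
\end{lem}
\begin{proof}
We may replace $h(n)$ by $\max\{h(n),n\}$. Let $(h_s)$ approximate $h$ from above. We can effectively split $\Nat$ into consecutive finite intervals $J$, each with a stage $s$ such that $\sum_{n\in J}2^{n-h_s(n)}\ge1$. Let $g=h_s$ on $J$. Then $g\ge h$ is computable and divergent. Put $h'(n)=\min_{m\ge n}g(m)$. This is computable because $g(m)\ge m$, and it is standard. To compute $X\restr_n$, compute $X\restr_m$ for an $m$ that attains the minimum.
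\end{proof}

Since $h+c$ is divergent whenever $h$ is, it suffices to prove Theorem \ref{thm:main}(2) and Theorem \ref{thm:random} for standard bounds, without the additive constant.

We view a pair of reals as one sequence over the alphabet $\{0,1\}^2$. Let $\Phi$ be an oracle machine, let $h$ be computable and nondecreasing, and let $\sigma$ be a string over $\{0,1\}$ or $\{0,1\}^2$. Define $A(\sigma)$ to be the set of oracles $Z$ such that, for each $i\le|\sigma|$, the computation $\Phi^Z(i)$ outputs $\sigma\restr_i$ and queries only the first $h(i)$ bits. These sets are uniformly effectively open, and they shrink when $\sigma$ is extended. Furthermore,
\begin{equation}\label{eq:A}
\parbox{12cm}{$A(\sigma)$ is a union of cylinders of length $h(|\sigma|)$, and $A(\sigma)\cap A(\tau)=\emptyset$ whenever $\sigma$ and $\tau$ are incomparable.}
\end{equation}

\section{Computing two Omega numbers from one oracle}
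This section contains the proof of Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:main}, clause (1)}
The following lemma is a form of a theorem in \cite{BD}, where $\kappa=K$. Clause (1) is the case $\kappa(\sigma)=h(|\sigma|)$.

\begin{lem}[Upper bound]\label{lem:upper}
Let $\kappa$ be a right-c.e.\ function from binary strings to $\Nat$ with $\sum_\sigma2^{-\kappa(\sigma)}<\infty$. Then $\Omega$ computes each c.e.\ real $\alpha$ with use $n\mapsto\kappa(\alpha\restr_n)$.
\end{lem}
\begin{proof}
To each string $\sigma$ and each integer $v\ge\kappa(\sigma)$ attach the following stages, if they exist:
\begin{enumerate}[(i)]
\item the first $s$ with $\kappa_s(\sigma)\le v$ and $\alpha_s\ge0.\sigma$;
\item the first $s$ with $\alpha_s\ge0.\sigma+2^{-|\sigma|}$.
\end{enumerate}
The corresponding intervals $[\Omega_s,\Omega_s+2^{-v}]$ have total length at most $4\sum_\sigma2^{-\kappa(\sigma)}$, so they form a Solovay test. By \eqref{eq:theta}, if $|\sigma|$ is large then every stage attached to $(\sigma,v)$ is smaller than $\theta(v)$.

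On a large input $n$, proceed in rounds $m=0,1,\dots$. In round $m$ compute $s=\theta(m)$ and $\sigma=\alpha_s\restr_n$, and output $\sigma$ if $\kappa_s(\sigma)\le m$. If this output were wrong, then stage (ii) for $(\sigma,m)$ would exist and exceed $\theta(m)$, which is impossible. For $\sigma=\alpha\restr_n$ and $m=\kappa(\sigma)$, stage (i) exists and precedes $\theta(m)$. So the machine stops in round $\kappa(\alpha\restr_n)$ at the latest.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, clause (2)}
By Lemma \ref{lem:standard}, the statement to be proved is the following.

\begin{reptwo}[Clause (2)]
There is an $\Omega$-number $\Omega'$ such that no real computes both $\Omega$ and $\Omega'$ with a standard use bound.
\end{reptwo}

Here is the idea. The first $n$ bits of a pair of reals name a dyadic square of side $2^{-n}$. By \eqref{eq:A}, a reduction spends measure at least $2^{-h(n)}$ on each square that it outputs, and disjoint squares are paid for separately. Suppose that an increasing curve clips the corner of such a square, along a length much smaller than $2^{-h(n)}$. No reduction can afford to serve many of these squares. We will construct a curve on which almost every point lies in such squares, and take $(\Omega,\Omega')$ on that curve.

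\subsubsection{Polygons and cells}
\begin{defi}[Polygons]
A polygon is a continuous map $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$, together with a finite set of rational vertices that contains $0$ and $1$. On each piece, that is, each open interval between consecutive vertices, we require $f(t)=\lambda t+\nu$ for dyadic rationals $\lambda,\nu$ with $1/2\le\lambda\le2$.
\end{defi}

\begin{defi}[Cells]
An $(h,\eps)$-cell of a polygon $f$ is an interval $(x,y)$ whose endpoints are vertices, together with a level $n$, such that $x$ and $f(y)$ are multiples of $2^{-n}$ and
\[
0<y-x\le\eps\cdot2^{-h(n)}.
\]
The square of this cell is $Q=(x,\,x+2^{-n})\times(f(y)-2^{-n},\,f(y))$.
\end{defi}

We identify $Q$ with the string of length $n$ over $\{0,1\}^2$ that names it.

\begin{lem}[Few cells are served]\label{lem:cells}
Let $h$ be standard, let $\eps\le1/8$, and let $\mathcal C$ be a family of pairwise disjoint $(h,\eps)$-cells of a polygon $f$.
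\begin{enumerate}[(i)]
\item Let $G$ be strictly increasing and agree with $f$ at its vertices. If $(x,y)\in\mathcal C$ has square $Q$, then $t\in(x,y)$ if and only if $(t,G(t))\in Q$.
\item For every machine $\Phi$, the cells of $\mathcal C$ with $A(Q)\ne\emptyset$ have total length at most $\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $h(n)\ge n$, both $y-x$ and $f(y)-f(x)$ are less than $2^{-n}$. So $t\in(x,y)$ implies $(t,G(t))\in Q$. Conversely, $(t,G(t))\in Q$ gives $t>x$ and $G(t)<G(y)$. This proves (i).

By (i) with $G=f$, nested squares have nested cells. So the squares of distinct cells of $\mathcal C$ are incomparable as strings, and their sets $A(Q)$ are disjoint. If $A(Q)\ne\emptyset$ and the level is $n$, then $\mu(A(Q))\ge2^{-h(n)}$, so the cell has length at most $\eps\cdot\mu(A(Q))$. Summing gives (ii).
\end{proof}

\subsubsection{Producing cells by small perturbations}
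Divergence enters through the following finite version of a Borel--Cantelli argument.

\begin{lem}[Packing]\label{lem:packing}
Let $(r_j)$ be positive dyadic rationals with $\sum_j2^jr_j=\infty$, and let $I$ be a bounded open interval. There are finitely many pairwise disjoint intervals $[x-r,x+r]\subset I$, of total length at least $|I|/64$, with the following property. For each of them there is a $j$ such that $x$ is a multiple of $2^{-j}$ and $r$ is a dyadic rational in $(0,r_j]$.
\end{lem}
\begin{proof}
Take $j_0$ with $2^{j_0}|I|\ge16$. By divergence there are $j_1\ge j_0$ and dyadic $\rho_j\in(0,r_j]$, for $j_0\le j\le j_1$, with $\sum_j2^j\rho_j=1/32$. A \emph{candidate of rank $j$} is an interval $[x-\rho_j,x+\rho_j]\subset I$ whose centre is an odd multiple of $2^{-j}$. The candidates of rank $j$ are pairwise disjoint, and their number lies between $2^{j-1}|I|-2$ and $2^j|I|$. Keep a candidate if it meets no candidate of smaller rank.

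Suppose that candidates of ranks $j>i$, with centres $x$ and $x'$, meet. Then $|x-x'|$ is a positive multiple of $2^{-j}$, so $\rho_j\le|x-x'|/2$. As $|x-x'|\le\rho_i+\rho_j$, we get $|x-x'|\le2\rho_i$. Thus each candidate of rank $i$ meets at most $4\rho_i2^j$ candidates of rank $j$. The number discarded at rank $j$ is therefore at most
\[
\sum_{i<j}2^i|I|\cdot4\rho_i2^j\le 2^j|I|/8.
\]
At least $\frac38\,2^j|I|-2\ge2^j|I|/4$ candidates of rank $j$ are kept. The total length of all kept candidates is at least $\sum_j2\rho_j\cdot2^j|I|/4=|I|/64$.
\end{proof}

The next lemma is the main step. It covers nearly all of $[0,1]$ by cells, while changing the slopes as little as we please.

\begin{lem}[Perturbation]\label{lem:perturb}
Let $h$ be standard, let $\eps\le1/8$ be a power of two, and let $f$ be a polygon with slopes in $[3/4,5/4]$. There are a polygon $g$ and a finite family $\mathcal C$ such that:
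\begin{enumerate}[(i)]
\item every vertex of $f$ is a vertex of $g$, and $g$ agrees with $f$ there;
\item $|g'-f'|\le\eps$ on every piece of $g$;
\item $\mathcal C$ consists of pairwise disjoint $(h,\eps)$-cells of $g$, of total length at least $1-\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta=\eps^3/8$, so that $\eps$ is a multiple of $\eta$. We start with $g=f$ and $\mathcal C=\emptyset$ and proceed in rounds. Throughout, (i) and (ii) will hold, $g'-f'$ will be a multiple of $\eta$ on each piece, and the members of $\mathcal C$ will be pieces of $g$. A piece outside $\mathcal C$ is \emph{frozen} if $|g'-f'|=\eps$ on it, and is \emph{active} otherwise.

\emph{One round.} We treat every active piece $I$ as follows. Write $g(t)=\lambda t+\nu$ on $I$, where $\lambda,\nu$ are multiples of $2^{-q}$. Apply Lemma \ref{lem:packing} to $I$ with $r_j=2^{-h(j+q)}$. This is allowed because $h$ is divergent. On each of the resulting intervals $[x-r,x+r]$, which we call a \emph{tent}, replace $g(t)$ by
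\[
\lambda t+\nu-\eta\cdot(r-|t-x|).
\]
The new function is continuous and has dyadic coefficients. Its slope is $\lambda-\eta$ on the left half of the tent and $\lambda+\eta$ on the right half. Since $I$ was active, (ii) is preserved, and the slopes stay in $[5/8,11/8]$.

Let $j$ be the index that Lemma \ref{lem:packing} gives for this tent, and put $n=j+q$. Both $x$ and $\lambda x+\nu$ are multiples of $2^{-n}$. The new function takes the value $\lambda x+\nu$ at the point
\[
y=x+\frac{\eta r}{\lambda+\eta},\qquad\text{where}\qquad \frac{\eta r}{2}\le y-x\le2\eta r .
\]
In particular $y<x+r$ and $y-x\le\eps2^{-h(n)}$. We declare $x-r$, $x$, $y$ and $x+r$ to be vertices. Then $(x,y)$ is an $(h,\eps)$-cell of level $n$, and we put it into $\mathcal C$. Later rounds change neither this piece nor the value of $g$ at any existing vertex.

\emph{Termination.} Let $T$ be the sum of the lengths of all tents used so far. A tent of length $2r$ contributes a cell of length at least $\eta r/2$, and the cells are disjoint. Hence $T\le4/\eta$.

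On a tent, $g'-f'$ changes from a constant $b$ to $b-\eta$ on one half and $b+\eta$ on the other. This raises $\int_0^1(g'-f')^2$ by exactly $2r\eta^2$. So at all times
\[
\int_0^1(g'-f')^2=\eta^2T\le4\eta=\eps^3/2 ,
\]
and the frozen pieces have total length at most $\eps/2$.

If the active pieces have total length more than $\eps/2$, then the next round increases $T$ by at least $\eps/128$. Since $T$ is bounded, after finitely many rounds the active pieces have total length at most $\eps/2$. At that point (iii) holds.
\end{proof}

\subsubsection{Construction of $\Omega'$ and verification}
Let $\eps_k=8^{-k-1}$. Let $(h_k)$ be an effective list of the partial computable functions in which each index is repeated infinitely often. We cannot decide whether $h_k$ is standard, so we define polygons $f_\sigma$ along a tree of guesses $\sigma\in2^{<\omega}$.

\paragraph{Construction.}
For the empty string take the identity, with vertices $0$ and $1$. Suppose that $f_\sigma$ is defined and $|\sigma|=k$. Put $f_{\sigma0}=f_\sigma$. Search for $g$ and $\mathcal C$ that satisfy (i)--(iii) of Lemma \ref{lem:perturb} for $f_\sigma$, $h_k$ and $\eps_k$, with $h_k$ defined at the levels of the cells. These are finite objects and the conditions are semidecidable. If the search succeeds, put $f_{\sigma1}=g$ and $\mathcal C_\sigma=\mathcal C$, and enumerate $\sigma$ into a c.e.\ set $W$.

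As $\sum_k\eps_k=1/7$, all slopes lie in $[6/7,8/7]$. By Lemma \ref{lem:perturb}, the search therefore succeeds whenever $h_k$ is standard. Also, if $|\sigma|=k$ and $f_\tau$ is defined for some $\tau$ extending $\sigma$, then
\begin{equation}\label{eq:close}
\max_t|f_\tau(t)-f_\sigma(t)|\le\sum_{i\ge k}\eps_i=8^{-k}/7 .
\end{equation}
Let $z$ be the infinite sequence in which the bit following $z\restr_k$ is $1$ exactly when $z\restr_k\in W$. The polygons $f_{z\restr_k}$ converge uniformly to a map $F$, which agrees with each of them at its vertices and satisfies
\begin{equation}\label{eq:lip}
\tfrac67(t'-t)\le F(t')-F(t)\le\tfrac87(t'-t)\quad\text{for }t<t'.
\end{equation}
We define $\Omega'=F(\Omega)$, which lies in $(0,1)$.

\begin{lem}\label{lem:isomega}
$\Omega'$ is an $\Omega$-number.
\end{lem}
\begin{proof}
It suffices to show that $\beta=\Omega'-\Omega/2$ is a c.e.\ real, for then $\Omega'$ is the sum of a 1-random c.e.\ real and a c.e.\ real. Let $z_s$ be the string of length $s$ defined like $z$, but with the stage $s$ approximation $W_s$ in place of $W$. Put
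\[
\beta_s=f_{z_s}(\Omega_s)-\Omega_s/2 .
\]
This is a computable sequence of rationals. Let $k=k(s)$ be the length of the longest common prefix of $z_s$ and $z$. Then $k(s)\to\infty$, and $|f_{z_s}-F|\le8^{-k}$ by \eqref{eq:close}. So $\beta_s\to\beta$, and it remains to prove that $\beta_s\le\beta$ for almost all $s$.

Consider the intervals $[\Omega_s,\Omega_s+3^{-s}]$ for all $s$, together with the interval $[\Omega_u,\Omega_u+3^{-|\sigma|}]$ for each $\sigma$ that enters $W$, where $u$ is its stage of entry. They form a Solovay test. For each $s$, either $k=s$, or $z\restr_k$ enters $W$ at a stage $u>s$. In both cases the test shows that $\Omega-\Omega_s>3^{-k}$, provided that $s$ is large. By \eqref{eq:lip}, for all large $s$,
\[
\beta-\beta_s\ \ge\ \left(\tfrac67-\tfrac12\right)(\Omega-\Omega_s)-8^{-k}\ \ge\ \tfrac5{14}\,3^{-k}-8^{-k}\ >\ 0. \qedhere
\]
\end{proof}

Now suppose that a real $Y$ computes the pair $(\Omega,\Omega')$ by a machine $\Phi$ with a standard use bound $h$. Let $D$ be an infinite computable set of numbers $k$ with $h_k=h$. For each $k\in D$ and each $\sigma\in W$ of length $k$, enumerate into a test:
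\begin{enumerate}[(a)]
\item the finitely many closed intervals that make up $[0,1]\setminus\bigcup\mathcal C_\sigma$;
\item each cell of $\mathcal C_\sigma$ whose square $Q$ has $A(Q)\neq\emptyset$.
\end{enumerate}
By Lemma \ref{lem:perturb}(iii) and Lemma \ref{lem:cells}(ii), the string $\sigma$ contributes length at most $2\eps_k$. Since $\sum_k2^k\cdot2\eps_k<\infty$, this is a Solovay test.

Let $k\in D$ and $\sigma=z\restr_k$. Then $\sigma\in W$, and $F$ agrees with $f_{\sigma1}$ at its vertices. If $\Omega$ is in no cell of $\mathcal C_\sigma$, then it lies in an interval of type (a). If it is in a cell with square $Q$, then $(\Omega,\Omega')\in Q$ by Lemma \ref{lem:cells}(i). In that case $Y\in A(Q)$, so the cell is of type (b). Thus $\Omega$ lies in infinitely many members of the test, contrary to its randomness. This completes the proof of Theorem \ref{thm:main}.

\section{Computing a c.e.\ real from random oracles}
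By Lemma \ref{lem:standard}, our task is the following.

\begin{repthree}
There is a c.e.\ real $\alpha$ which no 1-random real computes with a standard use bound.
\end{repthree}

\subsection{Sparse strings with few codes}
Fix a machine $\Phi$, a partial computable function $h$ and a number $m$. Write $\delta_i=2^{i-h(i)}$. Let $L$ be the least number greater than $m$ such that $h$ is defined and nondecreasing on $[0,L]$, $h(i)\ge i$ for $i\le L$, and
\[
S:=\sum_{m<i\le L}\delta_i\ \ge\ 2^{2m+3}.
\]
Then $L$ is a partial computable function of the data, and it exists whenever $h$ is standard. In this subsection we assume that it exists. For a string $\sigma=\sigma_1\cdots\sigma_L$, we say that
\begin{itemize}
\item $\sigma$ is \emph{sparse} if $\sum_{m<i\le L}\sigma_i\delta_i\le2^{m+1}$;
\item $\sigma$ is \emph{good} if it is sparse and $\mu(A(\sigma))\le2^{m-L}$.
\end{itemize}

\begin{lem}[Good extensions]\label{lem:good}
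Every string $\rho$ of length $m$ has a good extension.
\end{lem}
\begin{proof}
Let $w(\tau)=2^{|\tau|}\mu(A(\tau))$. By \eqref{eq:A}, the number $w(\tau)$ is a multiple of $\delta_{|\tau|}$, and $w(\tau0)+w(\tau1)\le2w(\tau)$. Also $w(\rho)\le2^m$.

Extend $\rho$ one bit at a time. At a string $\tau$ of length $i-1$, append $0$ if $w(\tau0)\le w(\tau)$, and append $1$ otherwise. In the second case $w(\tau1)<w(\tau)<w(\tau0)$, and therefore $w(\tau0)\ge w(\tau1)+\delta_i$. It follows that $w(\tau1)\le w(\tau)-\delta_i/2$.

So $w$ never increases along this path, and each $1$ placed at a position $i$ lowers it by at least $\delta_i/2$. Since $w\ge0$, the string $\sigma$ reached at length $L$ is sparse. It also has $w(\sigma)\le2^m$, so it is good.
\end{proof}

\begin{lem}[Covering the codes]\label{lem:cover}
Uniformly in $\Phi,h,m$ there is an effectively open set $V_m$ with $\mu(V_m)\le2^{-m}$ which contains $A(\sigma)$ for every good $\sigma$.
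\end{lem}
\begin{proof}
Choose $\sigma$ uniformly at random among the strings of length $L$. The sum $\sum_{m<i\le L}\sigma_i\delta_i$ has mean $S/2$. Its variance is at most $S/4$, since each $\delta_i\le1$. For sparse $\sigma$ the sum is at most $S/4$. By Chebyshev's inequality, $\sigma$ is sparse with probability at most $4/S\le2^{-2m-1}$.

For each sparse $\sigma$, enumerate the cylinders of $A(\sigma)$ into $V_m$ for as long as their total measure stays at most $2^{m-L}$. This covers $A(\sigma)$ when $\sigma$ is good, and $\mu(V_m)\le2^{L-2m-1}\cdot2^{m-L}<2^{-m}$.
\end{proof}

\subsection{Construction of $\alpha$ and verification}
Let $(\Phi_k,h_k)$ be an effective list of all pairs consisting of a machine and a partial computable function, with each pair of indices repeated infinitely often.

\paragraph{Construction.}
Let $\rho_0$ be empty. Given $\rho_k$, put $m=|\rho_k|+1$ and consider the number $L$ for $\Phi_k,h_k,m$. If $L$ does not exist, let $\rho_{k+1}=\rho_k0$. Otherwise let $\rho_{k+1}$ be the lexicographically least good extension of $\rho_k1$, which exists by Lemma \ref{lem:good}. Let $\alpha$ be the union of the strings $\rho_k$. Both cases occur infinitely often, so $\alpha$ is not dyadic.

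We first check that $\alpha$ is a c.e.\ real. At stage $s$, carry out $s$ steps of the construction using only the computations that have halted by stage $s$. That is, treat $L$ as nonexistent if it has not yet been found, and test goodness with the part of $A(\sigma)$ enumerated so far. Every good string passes this test, so we obtain a string. Let $\alpha_s$ be the dyadic rational that it denotes.

By induction on $k$, the stage $s$ version of $\rho_k$ is correct for all large $s$. Hence $\alpha_s\to\alpha$. Consider the first step, if any, at which the stage $s$ version differs from the true one. Either it appends $0$ where the true construction appends $1$, or it selects a lexicographically smaller string of the same length. So $\alpha_s\le\alpha$ for all $s$, and $\alpha=\sup_s\alpha_s$ is c.e.

Finally, suppose that $Y$ computes $\alpha$ by a machine $\Phi$ with a standard use bound $h$. The sets $V_m$ for $\Phi$ and $h$ form a Solovay test. For each of the infinitely many $k$ with $(\Phi_k,h_k)=(\Phi,h)$, the string $\rho_{k+1}$ is good for $m=|\rho_k|+1$, and so $Y\in A(\rho_{k+1})\subseteq V_m$. Thus $Y$ is not 1-random. This proves Theorem \ref{thm:random}.

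\section{Use bounds that depend on Omega}
We now prove Theorem \ref{thm:range}.

\subsection{Proof of clause (1) for convergent bounds}
Let $\Psi$ compute $h$ from $\Omega$ with use $n+c$, and let $B$ be an integer bound for $\sum_n2^{n-h(n)}$. Let $\mathcal T$ be the c.e.\ set of strings $\tau$, of some length $n+c$, with the following two properties. For each $i\le n$, the computation $\Psi^\tau(i)$ halts with use $i+c$, giving a value $h_\tau(i)$. Moreover $\sum_{i\le n}2^{i-h_\tau(i)}\le B$.

For every real, the sum of $2^{n-h_\tau(n)}$ over its prefixes $\tau\in\mathcal T$ is at most $B$, where $n=|\tau|-c$. Integrating, we get $\sum_{\tau\in\mathcal T}2^{-h_\tau(n)}\le2^cB$.

Let $\alpha$ be a c.e.\ real, with $(\alpha_s)$ and $C$ as in \eqref{eq:solovay}. For each $\tau\in\mathcal T$, take the first $C+1$ stages $s$ with $\Omega_{s-1}\ge0.\tau$ and $\alpha_s\restr_n\ne\alpha_{s-1}\restr_n$. For each of them enumerate $[\Omega_s,\Omega_s+2^{-h_\tau(n)}]$. This is a Solovay test.

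Let $n$ be large, so that $h(n)\ge n+c$, and let $\tau=\Omega\restr_{n+c}$. By \eqref{eq:solovay}, the string $\alpha_s\restr_n$ changes at most $C+1$ times after stage $\theta(n+c)$. So each such change contributes an interval to the test, and none of these intervals contains $\Omega$. By \eqref{eq:theta} there is no change after stage $\theta(h(n))$. Hence we can compute $h(n)$, and then $\alpha\restr_n=\alpha_{\theta(h(n))}\restr_n$, from the first $h(n)$ bits of $\Omega$.

\subsection{Proof of clause (1) for divergent bounds, and of clause (2)}
Let $G(t)$ be the fractional part of $2t+1/3$. Our witness is the $\Omega$-number $G(\Omega)$. A \emph{cut of level $n$} is a point $j2^{-n-1}-1/6$ with $j$ odd. The following facts are immediate.
\begin{itemize}
\item Each dyadic interval of length $2^{-n}$ contains exactly one cut of level $n$.
\item A dyadic interval of length at most $2^{-n-1}$ contains at most one cut of level $\le n$. If it contains one, the cut lies at one third or two thirds of its length.
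\item In the latter situation, if $n\ge1$, then $G(t)\restr_n$ takes one constant value to the left of the cut and a different constant value to its right.
\end{itemize}

\begin{lem}[Cuts are approached]\label{lem:approach}
Let $p$ be divergent, with $p(n)>n$ for all $n$, and computed by $\Omega$ with use $n$. Then for infinitely many $n$ the interval $[\Omega\restr_{p(n)}]$ contains a cut of level $n$.
\end{lem}
\begin{proof}
Call $\tau$ \emph{regular} if, for each $i\le|\tau|$, the machine for $p$ halts on input $i$ with oracle $\tau\restr_i$ and gives a value greater than $i$. Write $p(\tau)$ for the value at $i=|\tau|$. Let $E_\tau$ be the dyadic subinterval of $[\tau]$ of length $2^{-p(\tau)}$ that contains a cut of level $|\tau|$.

Fix $m$. Call a regular $\tau$ with $|\tau|\ge m$ \emph{free} if $[\tau]\not\subseteq E_\rho$ for all proper prefixes $\rho$ of $\tau$ with $|\rho|\ge m$. The free strings form a c.e.\ set.

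We claim that the intervals $E_\tau$, for free $\tau$, are pairwise disjoint. This is clear for incomparable strings. Suppose that $\rho$ is a proper prefix of $\tau$, both are free, and $E_\rho$ meets $E_\tau$. Since $\tau$ is free, $E_\rho$ is a proper subinterval of $[\tau]$. The larger of $E_\rho,E_\tau$ then has length at most $2^{-|\tau|-1}$ and contains two cuts of level $\le|\tau|$. This is impossible.

Let $R(t)$ be the sum of $2^{|\tau|-p(\tau)}$ over the free prefixes $\tau$ of $t$. By the claim, $\int R\le1$. So the sets $\{t:R(t)>2^k\}$ form a Solovay test, and $R(\Omega)<\infty$. As $p$ is divergent, some prefix of $\Omega$ of length at least $m$ is not free. Hence $\Omega\in E_\rho$ for a prefix $\rho$ of $\Omega$ with $|\rho|\ge m$. Since $m$ was arbitrary, the lemma follows.
\end{proof}

Suppose that a machine $\Phi$ computes $G(\Omega)$ from $\Omega$. Call a prefix $\tau$ of $\Omega$ \emph{informative} if there is an $n$ with $1\le n<|\tau|$ such that $[\tau]$ contains a cut of level $n$ and $\Phi^\Omega(n)$ reads only bits of $\tau$.

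\begin{lem}[Cuts are not predicted]\label{lem:predict}
Only finitely many prefixes of $\Omega$ are informative.
\end{lem}
\begin{proof}
Given $\tau$, simulate $\Phi^\tau(n)$ for each $n<|\tau|$ until it halts or asks for a bit outside $\tau$. This procedure terminates on all prefixes of $\Omega$ and decides whether they are informative. If $\tau$ is informative through $n$, then $G(t)\restr_n$ has different constant values on the first and the last quarter of $[\tau]$. The output of $\Phi^\tau(n)$ disagrees with at least one of these values, so we can name a quarter that does not contain $\Omega$.

Consider the partial computable martingale that reads its input without betting until it meets an informative prefix. It then spreads its capital evenly over the other three quarters, and resumes two bits later. Along $\Omega$, each bet multiplies the capital by $4/3$. Since $\Omega$ is 1-random, there are only finitely many bets.
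\end{proof}

To finish clause (1), let $h$ be divergent and computed by $\Omega$ with use $n+c$. Deleting the first $c$ bits of $\Omega$ gives another $\Omega$-number and changes uses only by a constant. So we may assume that $c=0$. Suppose that $\Omega$ computes $G(\Omega)$ with use $h+c'$. Lemma \ref{lem:approach}, applied to $p(n)=\max\{h(n)+c',n+1\}$, gives infinitely many informative prefixes. This contradicts Lemma \ref{lem:predict}.

For clause (2), put $n_0=0$. For $k\ge1$, let $n_k$ be the least $n>n_{k-1}$ such that $d(n)\ge2k$ and $[\Omega\restr_{n+2k}]$ contains a cut of level $n$. It exists by Lemma \ref{lem:approach} with $p(n)=n+2k$. Put $h(n_k)=n_k+k$, and $h(n)=2n$ for all other $n$. Then $h$ is convergent, and $\Omega$ computes it with use $n+d(n)$. If $\Omega$ computed $G(\Omega)$ with use $h+c$, then $\Omega\restr_{n_k+2k}$ would be informative for every $k>c$. This again contradicts Lemma \ref{lem:predict}.

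\subsection{Proof of clause (3)}
For a binary sequence $\alpha$, let $\ell_\alpha(n)\le\infty$ be the length of the longest block of equal bits starting at position $n+1$. Put
\[
u_\alpha(n)=\min\{K(\alpha\restr_n),\ n+\ell_\alpha(n)\}.
\]

\begin{lem}[Adaptive use]\label{lem:adaptive}
$\Omega$ computes each c.e.\ real $\alpha$ with use $u_\alpha+\bigo{1}$.
\end{lem}
\begin{proof}
Lemma \ref{lem:upper} gives a machine with use $K(\alpha\restr_n)$. A second machine uses \eqref{eq:solovay}. For $m=0,1,\dots$ it computes the interval $[\alpha_{\theta(m)},\alpha_{\theta(m)}+C2^{-m}]$, which contains $\alpha$. When this interval contains no multiple of $2^{-n}$, it outputs $\alpha_{\theta(m)}\restr_n$. The distance from $\alpha$ to every multiple of $2^{-n}$ is at least $2^{-n-\ell_\alpha(n)-1}$, so the use is at most $n+\ell_\alpha(n)+\bigo{1}$. Run the two machines together, reading a new bit only when both require it, and stop when one of them halts.
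\end{proof}

\begin{lem}[The use is usually small]\label{lem:density}
For every sequence $\alpha$ and every $\eps>0$ there is a $c$ such that $\{n:u_\alpha(n)>n+c\}$ has upper density at most $\eps$.
\end{lem}
\begin{proof}
Choose an integer $b$ with $\eps(b-1)>1$, and call $n$ \emph{bad} if $u_\alpha(n)>n+2b$. Suppose that the bad numbers have upper density greater than $\eps$. Then there are infinitely many bad $n$ such that more than $\eps n$ numbers up to $n$ are bad.

Divide $\alpha$ into consecutive blocks of length $b$. For each bad $i$, the first block that lies entirely after position $i$ is constant, and each block arises in this way from at most $b$ values of $i$. So for $n$ as above, at least $\eps n/b-\bigo{1}$ of the blocks of $\alpha\restr_n$ are constant. Using a flag bit, describe each constant block by $2$ bits and each other block by $b+1$ bits. This gives
\[
K(\alpha\restr_n)\le n+\frac nb-(b-1)\frac{\eps n}{b}+\bigo{\log n},
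\]
which is less than $n$ for large $n$. This contradicts the fact that $n$ is bad.
\end{proof}

The expansions of the c.e.\ reals in $[0,1]$ can be listed as $\alpha^0,\alpha^1,\dots$, uniformly computably in $\emptyset'$. So the functions
\[
H_k(n)=k+\max_{i\le k}u_{\alpha^i}(n)
\]
are uniformly $\Delta^0_2$. Lemma \ref{lem:density} with $\eps=1/(k+2)$ shows that $H_k(n)-n$ is bounded above on an infinite set. Hence each $H_k$ is divergent.

Using $\emptyset'$, split $\Nat$ into consecutive finite intervals $J_k$ with $\sum_{n\in J_k}2^{n-H_k(n)}\ge1$, and let $h=H_k$ on $J_k$. Then $h$ is $\Delta^0_2$ and divergent, and $h-u_{\alpha^i}$ tends to infinity for each $i$. By Lemma \ref{lem:adaptive}, $\Omega$ computes every c.e.\ real with use $h$. This completes the proof of Theorem \ref{thm:range}.

\section{Conclusion and a question}
Among right-c.e.\ bounds, $n+K(n)$ is the exact cost of computing the c.e.\ reals from $\Omega$. The cost is not reduced if we ask only for two particular $\Omega$-numbers and allow any oracle, or ask only for one particular c.e.\ real and allow any random oracle. For arbitrary bounds, Theorem \ref{thm:range} shows that convergence is neither necessary nor sufficient. We do not offer a replacement criterion for that case.

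Barmpalias, Downey and Greenberg \cite{BDG} showed that a c.e.\ degree is array noncomputable exactly when it contains a c.e.\ real which no $\Omega$-number computes with use $n+\bigo{1}$. The real in Theorem \ref{thm:random} defeats all divergent computable bounds at once, and its construction waits for searches that may never end. Which c.e.\ degrees contain such a real?

\end{document}
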